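\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\bo}{\bar{\omega}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{prf}{\noindent{\it Proof}\ \ }{\hfill$\Box$\par\medskip}
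\newenvironment{prfn}[1]{\noindent{\it Proof of #1}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Cohomologies and Deformations of\\ Semisimple Bi-Jacobi Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, in all positive degrees, the cohomologies of an arbitrary semisimple
bi-Jacobi structure of hydrodynamic type on a coordinate box. We deduce that its
deformations are unobstructed and are classified, up to Miura type and reciprocal
transformations, by their central invariants. This was known only when the leading
term can be made local, a condition that we show to be exceptional. Over an arbitrary
manifold there is exactly one further invariant, which lies in a first sheaf
cohomology group. The same computation determines the bihamiltonian cohomology groups
of positive degree that remained unknown for local pencils.
\end{abstract}

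\tableofcontents

\section{Introduction}

Jacobi structures of evolutionary PDEs were introduced by Liu and Zhang \cite{LZ} as an
infinite dimensional version of the Jacobi manifolds of Lichnerowicz \cite{Li}. They
describe the Hamiltonian operators
\[
P^{ij}=\sum_{s\ge0}P^{ij}_s\p_x^s+X^i\p_x^{-1}u^j_x+u^i_x\p_x^{-1}X^j,\qquad i,j=1,\dots,n,
\]
which arise from local ones under reciprocal transformations
$d\tilde x=\rho\,dx+\sigma\,dt$, $d\tilde t=dt$. The operators of hydrodynamic type in
this class correspond to conformally flat metrics \cite{F1,FP}. Extending the Darboux
theorem for local operators \cite{Ge,DMS,DZ}, Liu and Zhang proved that the cohomologies
of one Jacobi structure of hydrodynamic type vanish in positive degrees, so that all its
deformations are trivial. They left open the corresponding problem for a compatible
pair, that is, for a \emph{bi-Jacobi structure}.

For a semisimple pair of \emph{local} structures the answer is known. Its deformations
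are classified under Miura type transformations by $n$ functions of one variable, the
central invariants \cite{LZ1,DLZ1}, and these can be chosen freely \cite{LZ2,CPS}. The
bihamiltonian cohomologies $BH^p_d$ behind this result are known completely for $n=1$
\cite{CPS1}. For $n>1$, Carlet, Kramer and Shadrin \cite{CKS} determined the groups with
$d\ge2$ outside the range
\begin{equation}\label{gap}
2\le d\le\max(3,n),\qquad d\le p\le d+n,\qquad (p,d)\ne(2,2).
\end{equation}

In the nonlocal direction, it is shown in \cite{LZ} that a reciprocal transformation
between two local pairs preserves the central invariants. The strongest result known to
us is due to Lorenzoni, Shadrin and Vitolo \cite{LSV}. They assume that the leading term
is \emph{localizable}, which means that one reciprocal transformation makes both of its
members local. They prove that every deformation is then equivalent to a local one and
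that the central invariants classify the deformations. Three questions remain:
\begin{itemize}
\item How are the deformations classified when the leading term is not localizable?
\item What are the bi-Jacobi cohomologies, in particular in the range \eqref{gap}?
\item How many leading terms are there, and how many of them are localizable?
\end{itemize}

We answer these questions for all semisimple pairs. On a box in the canonical
coordinates, with coordinate axes $\ell_1,\dots,\ell_n$, we prove that for every $p$
\[
BH^p_2=0,\qquad
BH^p_3\cong\bigoplus_{i=1}^nC^\infty(\ell_i)\otimes\wedge^{p-2}\R^{n+1},\qquad
BH^p_d=0\quad(d\ge4),
\]
and we also determine $BH^p_1$. The bihamiltonian cohomologies of a local pair are given
by the same formulae with $\R^n$ in place of $\R^{n+1}$. It follows that the central
invariants classify the deformations of every semisimple bi-Jacobi structure of
hydrodynamic type on a box.

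There are two obstacles. First, for a nonlocal structure the natural lift of the
differential from multi-vectors to their densities does not square to zero, so the exact
sequence used in \cite{LZ,LZ2,CPS,CKS} is not available. We correct the lift by adjoining
one odd variable. Nonlocal odd variables of this kind were used in \cite{LV} to compute
Schouten brackets. Second, the groups in the range \eqref{gap} are not accessible by
counting degrees. We identify the part of the complex responsible for them with a
logarithmic de Rham complex, and compute its cohomology by solving a Volterra equation.
The remaining part is treated with the filtrations of \cite{CPS,CKS}.

The paper is arranged in the following way.

In Section 2 we recall the calculus of quasi-local multi-vectors and construct a
differential algebra that computes the cohomologies of a Jacobi structure.

In Section 3 we compute the bi-Jacobi cohomologies. The main result is
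Theorem \ref{thm-coh}.

In Section 4 we classify the deformations, on a box in Theorem \ref{thm-def} and on an
arbitrary manifold in Theorem \ref{thm-glob}. Theorem \ref{thm-lead} shows that the
leading terms depend on $n(n+1)$ functions of one variable, and that localizability
fixes $n$ of these functions up to $n$ constants.

In Section 5 we give a non-localizable pair attached to the KdV equation, and a
contractible domain on which the central invariants are not complete. Section 6 lists
what remains open.

\section{The complex of a Jacobi structure}

\subsection{Quasi-local multi-vectors}

The material of this subsection is taken from \cite{LZ}. Let $M\subset\R^n$ be a
contractible domain and $\A$ the algebra of differential polynomials in $u^{i,s}$,
$s\ge1$, with coefficients in $C^\infty(M)$. Adjoining odd variables $\theta_i^s$,
$s\ge0$, gives the algebra $\T_{loc}$, and adjoining one more odd variable $\zeta$ gives
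$\T$. We write $u^i=u^{i,0}$, $\theta_i=\theta_i^0$ and $\p_i=\p/\p u^i$. An upper index
of a space counts the odd variables. A lower index refers to the degree
$\deg u^{i,s}=\deg\theta_i^s=s$, $\deg\zeta=0$. Infinite sums of increasing degree are
allowed, and cohomologies are computed degree by degree.

The derivation $\p$ is defined by
\[
\p u^{i,s}=u^{i,s+1},\qquad \p\theta_i^s=\theta_i^{s+1},\qquad \p\zeta=-u^{i,1}\theta_i.
\]
Its kernel is $\R$. This is standard on $\T_{loc}$. If $\p(a+\zeta b)=0$ with
$a,b\in\T_{loc}$, then $b\in\R$ and $\p a=b\,u^{i,1}\theta_i$, which forces $b=0$.

The space of quasi-local multi-vectors is $\E=\T/\p\T$. We denote the class of $a$ by
$\int a$, write $a\sim0$ for $a\in\p\T$, and let $\delta_i$, $\delta^i$ be the variational
derivatives in $u^i$, $\theta_i$. By \cite[Theorem 2.4.5]{LZ} and its proof, the
Schouten--Nijenhuis bracket on $\E$ is
\begin{equation}\label{bra}
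\textstyle[\int a,\int b]=\int(\D_a-X_a)\,b,\qquad X_a=\p a/\p\zeta,\qquad a\in\T^p,
\end{equation}
where $\D_a$ is a derivation of $\T$ that satisfies $[\D_a,\p]=X_a\p$ and
\begin{equation}\label{Da}
\D_au^i=\delta^ia,\qquad \D_a\theta_i=(-1)^p(\delta_ia-\theta_iX_a),\qquad
\D_a\zeta=(-1)^p\hat E(a).
\end{equation}
About the energy operator $\hat E$ we only need that it preserves the degree and that
$\hat E(a)=\theta_i\delta^ia$ when $\deg a=1$.

An element $a\in\T^p$ can be evaluated on $f_1,\dots,f_p\in\A$, by substituting
$\p^s\delta_if_k$ for $\theta_i^s$ and $\hat E(f_k)$ for $\zeta$ and antisymmetrizing. We
use the following facts \cite[Theorem 2.3.3, Lemmas 2.1.7 and 2.4.11]{LZ}.
\begin{itemize}
\item[(F1)] $a\sim0$ if and only if $a(f_1,\dots,f_p)\sim0$ for all $f_k\in\A$.
\item[(F2)] If $a^i\in\A$ and $a^i\delta_if\sim0$ for all $f\in\A$, then
$a^i=c\,u^{i,1}$ with $c\in\R$.
\item[(F3)] If $a\in\T$ and $fa\sim0$ for all $f\in\A$, then $a=0$.
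\end{itemize}

A Jacobi structure is an element $P\in\E^2$ with $[P,P]=0$. It defines the differential
$d_P=[P,\cdot\,]$. Every element of $\E^2_1$ has a unique density of the form
\begin{equation}\label{hyd}
\tfrac12g^{ij}\theta_i\theta_j^1+\tfrac12\Gamma^{ij}_ku^{k,1}\theta_i\theta_j+\zeta X,
\qquad X=V^i_ku^{k,1}\theta_i,
\end{equation}
with $g^{ij}=g^{ji}$ and $\Gamma^{ij}_k+\Gamma^{ji}_k=\p_kg^{ij}$. Suppose $\det g\ne0$.
By a theorem of Ferapontov (\cite{F1}, \cite[Theorem 3.1.5]{LZ}), \eqref{hyd} gives a
Jacobi structure if and only if
\begin{gather}
g^{is}\Gamma^{jl}_s=g^{js}\Gamma^{il}_s,\qquad g^{is}V^j_s=g^{js}V^i_s,\label{fer1}\\
\nabla_kV^i_j=\nabla_jV^i_k,\qquad
R^{ij}_{kl}=V^i_k\delta^j_l+V^j_l\delta^i_k-V^j_k\delta^i_l-V^i_l\delta^j_k.\label{fer2}
\end{gather}
The first condition says that $\Gamma^{ij}_k$ are the contravariant components of the
Levi-Civita connection $\nabla$. In orthogonal coordinates $R^{ij}_{ij}$ is the sectional
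curvature.

The reciprocal transformation of the first kind given by a nowhere zero function
$\rho(u)$ acts on these data by \cite{FP}
\begin{equation}\label{FP}
\tilde g^{ij}=\rho^2g^{ij},\qquad
\tilde V^i_k=\rho^2V^i_k+\rho\nabla^i\nabla_k\rho-\tfrac12\nabla^l\rho\,\nabla_l\rho\,\delta^i_k.
\end{equation}
Near any point one can achieve $\tilde V=0$, which makes the structure local
\cite[Theorem 3.1.8]{LZ}. The compositions of Miura type and reciprocal transformations
of the second kind are the maps $e^{\ad_Y}$ with $Y\in\E^1_{>0}$ \cite[Remark 2.6.6]{LZ}.

\subsection{The differential algebra $\B$}

Let $P\in\E^2_1$ be a Jacobi structure, possibly with degenerate $g$, and let $\D$ be the
derivation attached to its density \eqref{hyd}.

\begin{lem}\label{lem-curv}
There is a unique $\Theta\in\T^2_1$ with $\p\Theta=-\D(X)$, and $\D^2=\Theta\,\p$.
\end{lem}
\begin{prf}
Since $d_P^2=0$, the operator $(\D-X)^2=\D^2-\D(X)$ maps $\T$ into $\p\T$. Applying it to
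$1$ gives $\Theta$. The derivation
\[
Z=\D^2-\Theta\p=(\D-X)^2-\p\circ\Theta
\]
also maps $\T$ into $\p\T$. It commutes with $\p$, because
$[\D^2,\p]=\D(X)\p=[\Theta\p,\p]$.

Put $a^i=Z(u^i)\in\T^2_2$. For $f\in\A$ we have $a^i\delta_if\sim Z(f)\sim0$. By (F1) and
(F2), $a^i(f_1,f_2)$ is a constant multiple of $u^{i,1}$. It has no terms of degree below
two, so it is zero. Then $fa^i\sim0$ for all $f$ by (F1), and $a^i=0$ by (F3). Thus $Z$
vanishes on $\A$. Now $fZ(\theta_i)=Z(f\theta_i)\sim0$ and $fZ(\zeta)\sim0$ for all
$f\in\A$, and (F3) gives $Z=0$.
\end{prf}

\begin{dfn}
Let $\B=\T\oplus\xi\T$, where $\xi$ is an odd variable of degree zero and $\p\xi=-X$. We
define an odd derivation $D:\B^p_d\to\B^{p+1}_{d+1}$ by
\[
Da=\D a-\xi\,\p a\quad(a\in\T),\qquad D\xi=\Theta+\xi X.
\]
\end{dfn}
For $a,b\in\T$ this reads
\begin{equation}\label{cone}
D(a+\xi b)=\D a+\Theta b-\xi\bigl(\p a+(\D-X)b\bigr).
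\end{equation}
In particular, an element of $\T$ killed by $D$ is constant.

\begin{prp}\label{prp-cone}
We have $[D,\p]=0$ and $D^2=0$. For $p\ge0$ the map $a+\xi b\mapsto\int b$ induces an
isomorphism $H^{p+1}_d(\B,D)\cong H^p_d(\E,d_P)$.
\end{prp}
\begin{prf}
For $a\in\T$ we find
\[
[D,\p]a=X\p a+\p\xi\,\p a=0,\qquad D^2a=\D^2a+\xi X\p a-(D\xi)\,\p a=0.
\]
Next, $D\p\xi=-\D X+\xi\p X=\p D\xi$. By \eqref{cone}, $D^2\xi=\D\Theta+\Theta X$ lies in
$\T^3$. Since $\p D^2\xi=-D^2X=0$, it vanishes.

By \eqref{bra} and \eqref{cone}, the map is a surjection of $(\B,D)$ onto $(\E,-d_P)$. If
$a+\xi\p c$ is a cocycle in its kernel, then $a+\xi\p c+Dc$ is a cocycle in $\T$, hence a
constant. So the kernel has cohomology only in bidegree $(0,0)$, and the long exact
sequence gives the claim.
\end{prf}

Let $\I$ be the ideal generated by the $u^{i,s}$, $s\ge1$. It is stable under $\p$ and
contains $\p\zeta$, $\p\xi$ and $\p C^\infty(M)$. The sign $\equiv$ always means equality
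modulo $\I$.

\begin{lem}\label{lem-D}
Put $\omega^i_k=\Gamma^{ij}_k\theta_j-V^i_k\zeta-\delta^i_k\xi$. Then
\[
Du^i=g^{ij}\theta^1_j+u^{k,1}\omega^i_k,\quad
D\theta_i\equiv\omega^k_i\theta^1_k,\quad
D\zeta\equiv g^{jk}\theta_j\theta^1_k,\quad
D\xi\equiv V^j_lg^{lk}\theta_j\theta^1_k.
\]
\end{lem}
\begin{prf}
For the density $a$ in \eqref{hyd} we have
$\delta^ia=g^{ij}\theta_j^1+u^{k,1}(\Gamma^{ij}_k\theta_j-V^i_k\zeta)$ and
\[
\delta_ia\equiv\tfrac12\p_ig^{jk}\theta_j\theta_k^1
-\p\bigl(\tfrac12\Gamma^{jk}_i\theta_j\theta_k+\zeta V^k_i\theta_k\bigr)
\equiv(\Gamma^{kj}_i\theta_j-V^k_i\zeta)\theta_k^1.
\]
The first three formulae now follow from \eqref{Da}. The last one follows by comparing
the coefficients of $\theta^2_k$ in $\p\Theta=-\D X\equiv V^j_lg^{lk}\theta_j\theta_k^2$.
\end{prf}

Thus $\D^2\ne0$ whenever $V\ne0$ and $g$ is nondegenerate. If $V=0$, then $X=\Theta=0$ and
$\D$ preserves $\T_{loc}$. We may then omit $\zeta$ and replace $\E$ by the usual space
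$\T_{loc}/\p\T_{loc}$ of local multi-vectors. We call this \emph{the local case}.
Proposition \ref{prp-cone} and the proofs of Section 3 apply to it with the terms
containing $\zeta$ deleted.

\section{Bi-Jacobi cohomologies}

\subsection{Definition and main theorem}

Let $P_1,P_2\in\E^2_1$ be Jacobi structures with $[P_1,P_2]=0$ and $\det g_1\ne0$. We call
$(P_1,P_2)$ a bi-Jacobi structure of hydrodynamic type and write $d_a=d_{P_a}$.

\begin{dfn}
The pair is semisimple if the roots of $\det(g_2-\la g_1)=0$ are real, distinct at every
point, and have nowhere vanishing differentials. Its bi-Jacobi cohomologies are
\[
BH^p_d=\bigl(\E^p_d\cap\operatorname{Ker}d_1\cap\operatorname{Ker}d_2\bigr)\big/d_1d_2\,\E^{p-2}_{d-2}.
\]
\end{dfn}

The contravariant Christoffel symbols of $g_2-\la g_1$ are affine in $\la$, so the
Nijenhuis torsion of $g_2g_1^{-1}$ vanishes \cite{F2,M1}. For a semisimple pair the roots
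are therefore local coordinates in which both metrics are diagonal. We take these
canonical coordinates as $u^1,\dots,u^n$. The pencil $P_\la=P_2-\la P_1$ then has
\[
g^{ij}=z_if^i\delta^{ij},\qquad z_i=u^i-\la,\qquad f^i(u)\ne0.
\]
From now on $g,\Gamma,V$ refer to $P_\la$, and the index $i$ is summed only when a
summation sign is written.

We call $M$ a \emph{box} if it is a product of open intervals in the canonical
coordinates. Boxes form a basis of the topology. In a box we fix a point $o$ and let
$\ell_i$ be the $i$-th coordinate line through it.

\begin{thm}\label{thm-coh}
Let $(P_1,P_2)$ be a semisimple bi-Jacobi structure of hydrodynamic type on a box, and
let $N=n+1$.
\begin{itemize}
\item[i)] $BH^p_d=0$ for all $p$ if $d=2$ or $d\ge4$.
\item[ii)] $BH^p_3\cong\bigoplus_{i=1}^nC^\infty(\ell_i)\otimes\wedge^{p-2}\R^N$ for all $p$.
\item[iii)] $BH^0_1=0$, and for $p\ge1$ there is an exact sequence
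\[
0\to\wedge^p\R^N\to\bigoplus_{i=1}^nC^\infty(\ell_i)\otimes\wedge^{p-1}\R^N\to BH^p_1\to0.
\]
\end{itemize}
In the local case the bihamiltonian cohomologies satisfy the same statements with $N=n$.
\end{thm}

The proof occupies the rest of this section, where $M$ is a box. We apply Section 2.2 to
$P_\la$ for all real $\la$. The element $\Theta$ is polynomial in $\la$ because $\D(X)$
is. We obtain a complex $(\B[\la],D)$, and the proof of Proposition \ref{prp-cone} gives
\begin{equation}\label{cone2}
H^{p+1}_d(\B[\la],D)\cong H^p_d(\E[\la],d_2-\la d_1),\qquad p\ge0.
\end{equation}

\begin{lem}\label{lem-div}
For $j\ne i$ and all $l$, the polynomials $\Gamma^{il}_j$, $\Gamma^{li}_j$, $V^i_j$ and
$\omega^i_j$ are divisible by $z_i$. At $\la=u^i$ we have $\Gamma^{ii}_i=\frac12f^i$.
\end{lem}
\begin{prf}
The equations \eqref{fer1} hold identically in $\la$. For fixed $i\ne j$ they read
$z_if^i\Gamma^{jl}_i=z_jf^j\Gamma^{il}_j$ and $z_if^iV^j_i=z_jf^jV^i_j$. Put $\la=u^i$, and
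use $\Gamma^{il}_k+\Gamma^{li}_k=\p_kg^{il}$ for the remaining claims.
\end{prf}

Let $W$ be the real span of $\theta_1,\dots,\theta_n,\zeta,\xi$. Omitting $\theta_i$ or
$\xi$ from this list gives subspaces $W_i$ and $W'$ of dimension $N$. Put
\[
\kappa_i=f^i\theta^1_i,\qquad
\C=C^\infty(M)\otimes\wedge^*W\otimes\wedge^*(\kappa_1,\dots,\kappa_n),
\]
\[
\bo_i=\omega^i_i|_{\la=u^i}\in\tfrac12f^i\theta_i+C^\infty(M)\otimes W_i.
\]
Let $\J\subset\B[\la]$ be the ideal generated by the $u^{i,s}$ and $\theta_i^{s+1}$ with
$s\ge1$, which we call the higher variables. Lemma \ref{lem-D} and $[D,\p]=0$ show that
$D\J\subset\J$. So we have an exact sequence of complexes
\begin{equation}\label{ses}
0\to\J\to\B[\la]\to\LL\to0,\qquad\LL=\C[\la].
\end{equation}
In $\LL$ we have $Du^i=z_i\kappa_i$. Applying $D$ again gives $z_iD\kappa_i=0$, hence
$D\kappa_i=0$ in $\LL$. In $\B[\la]$ the terms quadratic in the $\theta^1_j$ therefore
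cancel from $D\kappa_i$, and
\begin{equation}\label{Dk}
D\kappa_i\equiv f^i\omega^k_i\theta^2_k.
\end{equation}

\subsection{The ideal $\J$}

The two filtrations used below were introduced in \cite{CPS}. In the local case the
resulting complexes were studied in \cite{CPS,CKS}.

For $a\in\J$, let $\Pi_ia\in\C\theta_i^2$ be obtained by keeping only the terms of $a$
that lie in $\C[\la]\theta_i^2$ and putting $\la=u^i$.

\begin{prp}\label{prp-J}
The space $\C\theta_i^2$ carries a differential $\sum_j\kappa_jL_j$, described in the
proof, for which $(\Pi_1,\dots,\Pi_n)$ induces an isomorphism
\[
H(\J)\cong\bigoplus_iH(\C\theta_i^2)=\bigoplus_i(\HH_i\oplus\kappa_i\HH_i).
\]
Here $\HH_i$ is a subspace of $\bo_i\theta_i^2\,C^\infty(M)\otimes\wedge^*W_i$, stable under
multiplication by functions of $u^i$. Restriction to $\ell_i$ maps it isomorphically onto
$\bo_i\theta_i^2\,C^\infty(\ell_i)\otimes\wedge^*W_i$. In particular $H_d(\J)=0$ for
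$d\ne2,3$.
\end{prp}
\begin{prf}
Let $\deg_u$ count the factors $u^{i,s}$ with $s\ge1$, and decompose
$D=\Delta_{-1}+\Delta_0+\cdots$ accordingly. We filter $\J^p_d$ by $\deg_u+p$. This
filtration and the next one are finite in each bidegree. The first differential is
\[
\Delta_{-1}=\sum_iz_if^i\hat d_i,\qquad
\hat d_i=\sum_{s\ge1}\theta_i^{s+1}\frac{\p}{\p u^{i,s}}.
\]
Let $U_i$ be the real span of the nonconstant monomials in the higher variables with
index $i$. By the polynomial Poincar\'e lemma $(U_i,\hat d_i)$ is acyclic, so it is a
direct sum of complexes $\R a\to\R\,\hat d_ia$. Now
\[
\J=\bigoplus_{\emptyset\ne K\subset\{1,\dots,n\}}\C[\la]\otimes\bigotimes_{i\in K}U_i,
\]
and the $K$-th summand is a direct sum of Koszul complexes of the elements $z_if^i$,
$i\in K$. If $|K|\ge2$ these elements generate the unit ideal, because $z_i-z_j$ is
invertible, and the summand is acyclic. Thus the first page is
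\[
\bigoplus_iT_i,\qquad T_i=(\C[\la]/z_i)\otimes\hat d_iU_i=\C\otimes\hat d_iU_i,
\]
with the differential induced by $\Delta_0$.

Let $\mu$ be the degree carried by the higher variables of a monomial. The derivation
$\Delta_0$ adds at most one factor $\kappa_j$, so it does not lower $\mu$. We filter by
$\mu$ and let $\Delta$ be the part of $\Delta_0$ that preserves $\mu$. On $\C[\la]$ it is
the differential of $\LL$. Applying $\p^s$ to the formulae of Lemma \ref{lem-D} gives
\begin{align*}
\Delta u^{i,s}&=(\p_kg^{il}+s\Gamma^{il}_k)\,\theta^1_lu^{k,s}\qquad(s\ge1),\\
\Delta\theta^s_i&=(s\Gamma^{kl}_i-\Gamma^{lk}_i)\,\theta^1_l\theta^s_k\qquad(s\ge2).
\end{align*}
The terms with $k\ne i$ do not contribute to the induced map on $T_i$. Indeed, on a
monomial with at least two higher variables they give terms with $|K|=2$. The only other
monomials in $\hat d_iU_i$ are the $\theta_i^s$. On these they give multiples of
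$z_k\theta^s_k$ by Lemma \ref{lem-div}, and such multiples vanish in $T_k$.

So each $T_i$ is a subcomplex. Since $\Delta\kappa_j=0$, on $T_i$ we can write
$\Delta=\sum_j\kappa_jL_j$, where the $L_j$ act on
$C^\infty(M)\otimes\wedge^*W\otimes\hat d_iU_i$. They commute because $\Delta^2=0$, and
$L_j-(u^j-u^i)\p_j$ is linear over $C^\infty(M)$. By Lemmas \ref{lem-D} and \ref{lem-div},
$L_i$ is the restriction of the derivation that kills $C^\infty(M)$ and $W_i$ and satisfies
\begin{equation}\label{res}
L_i\theta_i=-\frac{\bo_i}{f^i},\qquad
L_iu^{i,s}=\frac{s+2}2\,u^{i,s}\ \ (s\ge1),\qquad
L_i\theta_i^s=\frac{s-1}2\,\theta_i^s\ \ (s\ge2).
\end{equation}
In particular $L_i\bo_i=-\frac12\bo_i$. The eigenvalues on $U_i$ are at least $\frac12$,
with equality only for $\theta_i^2$. Hence $L_i$ is diagonalizable, with kernel
$\bo_i\theta_i^2\,C^\infty(M)\otimes\wedge^*W_i$.

As $L_i$ is the anticommutator of $\Delta$ and $\p/\p\kappa_i$, only this kernel
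contributes to the cohomology. On it the commuting operators $(u^j-u^i)^{-1}L_j$,
$j\ne i$, define a flat connection along the slices $u^i=\mathrm{const}$. Let $\HH_i$ be
the space of its flat sections. Each slice is a box that meets $\ell_i$ in one point, so a
flat section is freely determined by its restriction to $\ell_i$. The Poincar\'e lemma
with the parameter $u^i$ gives $H(T_i,\Delta)=\HH_i\oplus\kappa_i\HH_i$.

All these classes have $\deg_u=0$ and $\mu=2$. The later differentials of the two
spectral sequences raise $\mu$ and $\deg_u$ respectively, so they vanish. Zero is the
least value of $\deg_u$, and two is the least value of $\mu$ when $\deg_u=0$. The
resulting isomorphism is therefore induced by the projection onto these components,
which is $(\Pi_1,\dots,\Pi_n)$.
\end{prf}

We also need the vanishing theorem of \cite{LZ} on an arbitrary box, together with a
consequence of it that goes back to \cite{Ba,LZ2}.

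\begin{lem}\label{lem-one}
We have $H^p_d(\E,d_1)=0$ for $d>0$, and $H^p_0(\E,d_1)\cong\wedge^{p+1}\R^{N+1}$. For
$d\ge2$ the inclusion $\E\subset\E[\la]$ and \eqref{cone2} give
$BH^p_d\cong H^{p+1}_d(\B[\la])$.
\end{lem}
\begin{prf}
Form the sequence \eqref{ses} for $P_1$ alone. Then $\Delta_{-1}=\sum_if^i\hat d_i$, so the
ideal is acyclic. In the quotient $Du^i=\kappa_i$, so the quotient is the de Rham complex
of a flat connection on the trivial bundle with fibre $\wedge^*W$. (With $\zeta$ present
it comes from the tractor connection of conformal geometry \cite{BEG}.) The first
assertion follows from Proposition \ref{prp-cone}.

Consider $a=\sum_{k\le m}\la^ka_k$ of positive degree, with $m\ge1$ and $(d_2-\la d_1)a$
independent of $\la$. Then $d_1a_m=0$, so $a_m=d_1b$, and adding
$(d_2-\la d_1)(\la^{m-1}b)$ to $a$ lowers $m$. Hence every class of $\E[\la]$ of degree
$d\ge2$ has a representative in $\E$, which is killed by $d_1$ and $d_2$. If this
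representative is a coboundary, the same reduction applied to its primitive writes it as
$d_2a$ with $a\in\E$ and $d_1a=0$. So it lies in the image of $d_2d_1$.
\end{prf}

\subsection{The logarithmic de Rham complex}

Identify $\kappa_i$ with the form $du^i/z_i$. Then $\LL=\Omega_{\log}\otimes\wedge^*W$, where
$\Omega_{\log}=C^\infty(M)[\la]\otimes\wedge^*(\kappa_1,\dots,\kappa_n)$, and the degree is the
degree of forms. We have $D=\dd+A$, where $\dd$ is the exterior derivative in $u$ and $A$
is linear over $C^\infty(M)[\la]$. Partial fractions in $\la$ give
\begin{equation}\label{pf}
\Omega_{\log}=\Omega(M)[\la]\oplus\bigoplus_i\kappa_i\,\Omega_{(i)},
\end{equation}
where $\Omega_{(i)}$ consists of the forms on $M$ that do not contain $du^i$. The operator
$\dd$ preserves each summand. On $\kappa_i\Omega_{(i)}$ it is, up to sign, the exterior
derivative along the slices $u^i=\mathrm{const}$.

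Let $h$ be the radial homotopy of the Poincar\'e lemma. On the first summand of \eqref{pf}
it contracts $M$ to $o$, and on $\kappa_i\Omega_{(i)}$ it contracts the slices to $\ell_i$.
Then
\[
\dd h+h\dd=1-\varpi,\qquad h^2=h\varpi=\varpi h=0.
\]
In degree zero $\varpi$ is evaluation at $o$, and in degree at least two it vanishes. In
degree one it is given by
\begin{equation}\label{varpi}
\varpi\Bigl(\sum_i\kappa_i\alpha_i\Bigr)=\sum_i\kappa_i\,\bigl(\alpha_i|_{\la=u^i}\bigr)\big|_{\ell_i}.
\end{equation}

We assign weight $1$ to $\la$ and $\xi$, weight $-1$ to the $\kappa_i$, and weight $0$ to
$C^\infty(M)$ and $W'$. Let $F_r\subset\LL$ consist of the elements of weight at most $r$.
Since $g,\Gamma,V$ are affine in $\la$, Lemma \ref{lem-D} shows that $A$ preserves $F_r$.

An element of $\Omega_{\log}$ has weight at most $r$ exactly when it is $O(\la^r)$ as
$\la\to\infty$. For $r\ge-1$ this only bounds the degree in $\la$ of its first component in
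\eqref{pf}. Therefore, for $r\ge0$, the space $F_r$ is a free $C^\infty(M)$-module of finite
rank, preserved by $\dd$, $h$ and $\varpi$. The part of $F_0$ of degree zero is
$\T_0=C^\infty(M)\otimes\wedge^*W'$.

\begin{lem}\label{lem-vol}
The operator $1+hA$ is invertible on $F_r$ for every $r\ge0$.
\end{lem}
\begin{prf}
In a basis adapted to \eqref{pf}, $A$ is a matrix of smooth functions. The entries of $h$
are linear combinations of operators
\[
\phi\longmapsto(u^j-o^j)\int_0^1\tau^m\phi(u_\tau)\,d\tau,\qquad m\ge0,
\]
where $u_\tau$ is obtained from $u$ by multiplying some components of $u-o$, including the
$j$-th, by $\tau$. Put $|u|=\sum_k|u^k-o^k|$. Then $|u_\tau|\le|u|-(1-\tau)|u^j-o^j|$, so for
$t\ge1$
\begin{equation}\label{est}
|u^j-o^j|\int_0^1e^{t|u_\tau|}\,d\tau\le t^{-1}e^{t|u|}.
\end{equation}
On a compact box $B\subset M$ containing $o$, give $C^k(B)$ the norm
\[
\|\phi\|=\sum_{|\nu|\le k}t^{-|\nu|}\sup_Be^{-t|u|}\,|\p_u^\nu\phi|.
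\]
The norm of $A$ is bounded uniformly in $t$. The norm of $h$ is $O(1/t)$. Indeed, terms in
which all derivatives fall on $\phi$ are estimated by \eqref{est}, and terms in which one
derivative falls on $u^j-o^j$ gain a factor $1/t$ from the definition of the norm. For
large $t$ the series $\sum_m(-hA)^m$ thus converges in operator norm on $C^k(B)$. As $B$
and $k$ are arbitrary, it defines the inverse on smooth sections.
\end{prf}

\begin{prp}\label{prp-L}
Let $\mathcal Z$ be the space of $\alpha\in F_0$ of degree one with $D\alpha=h\alpha=0$.
\begin{itemize}
\item[i)] $H_d(\LL)=0$ for $d\ge2$.
\item[ii)] $\varpi$ maps $\mathcal Z$ isomorphically onto
$\bigoplus_i\kappa_i\,C^\infty(\ell_i)\otimes\wedge^*W$.
\item[iii)] Every cocycle of degree one in $F_0$ lies in $\mathcal Z+D\T_0$. For $c\in\T_0$
we have $Dc\in\mathcal Z$ if and only if $(1+hA)c\in\wedge^*W'$.
\end{itemize}
\end{prp}
\begin{prf}
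We use the argument of homological perturbation theory. Let $\gamma\in F_r$ be a cocycle
of degree at least two, and let $\beta=\varpi\beta$ have degree one. Put
$\alpha=(1+hA)^{-1}(\beta+h\gamma)$. Then $\alpha=\beta+h(\gamma-A\alpha)$, and so
\[
h\alpha=0,\qquad\varpi\alpha=\beta,\qquad\dd\alpha=(1-h\dd)(\gamma-A\alpha).
\]
We have $\dd\gamma=-A\gamma$, and $D^2=0$ gives $\dd A=-AD$. Hence
$D\alpha-\gamma=-hA(D\alpha-\gamma)$, and $D\alpha=\gamma$ by Lemma \ref{lem-vol}.

Taking $\beta=0$ proves i), since $\LL$ is the union of the $F_r$. Taking $\gamma=0$ and
$r=0$ proves surjectivity in ii). For $\alpha\in\mathcal Z$ we have
$\alpha-\varpi\alpha=h\dd\alpha=-hA\alpha$, which proves injectivity.

For $c\in\T_0$ we have $hDc=(1+hA)c-\varpi c$ and $\varpi(1+hA)c=\varpi c$. This gives the
second claim of iii). If $\alpha\in F_0$ is a cocycle of degree one, then
$c=(1+hA)^{-1}h\alpha$ satisfies $\varpi c=0$, so $\alpha-Dc\in\mathcal Z$.
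\end{prf}

\subsection{Computation of the cohomologies}

\begin{prfn}{Theorem \ref{thm-coh}}
By Proposition \ref{prp-L} i) and \eqref{ses}, $H_d(\B[\la])\cong H_d(\J)$ for $d\ge3$.
Proposition \ref{prp-J} and Lemma \ref{lem-one} now give $BH^p_d=0$ for $d\ge4$. They also
identify $BH^p_3$ with the part of $\bigoplus_i\kappa_i\HH_i$ that has $p+1$ odd factors.
This proves ii).

For the same reason $H_2(\B[\la])$ is the cokernel of the connecting map
$H_1(\LL)\to H_2(\J)=\bigoplus_i\HH_i$. Let $\alpha=\sum_j\kappa_j\alpha_j$ be a cocycle of
$\LL$, regarded as an element of $\B[\la]$. By \eqref{Dk} and Lemma \ref{lem-div},
\begin{equation}\label{conn}
D\alpha\equiv\sum_{j,k}f^j\omega^k_j\theta_k^2\,\alpha_j,\qquad
\Pi_iD\alpha=f^i\bo_i\theta_i^2\,\alpha_i|_{\la=u^i}.
\end{equation}
By \eqref{varpi} and Proposition \ref{prp-L} ii), the restrictions of the
$\alpha_i|_{\la=u^i}$ to the lines $\ell_i$ can be prescribed arbitrarily. An element of
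$\HH_i$ is determined by its restriction to $\ell_i$. So the connecting map is onto, which
completes the proof of i).

To prove iii), give the $u^{k,1}$ weight $-1$, and let $Z\subset\B^{p+1}_1[\la]$ be the
space of cocycles of weight at most zero. These are the cocycles $a+\xi b$ with $b$
independent of $\la$ and $a$ affine in $\la$. For them $\int b\in BH^p_1$. Conversely, if
$\int b\in BH^p_1$, then $(\D-X)b=-\p a$ with $a$ affine in $\la$. By \eqref{cone},
$D(a+\xi b)$ is a cocycle of positive degree in $\T[\la]$, so it is zero. If moreover
$b=\p c$, then $a+\xi b+Dc$ vanishes for the same reason. Hence
\[
BH^p_1\cong Z/D\T^p_0.
\]

Write an element of $\B_1[\la]$ as $\alpha+u^{k,1}y_k$ with $\alpha=\sum_j\kappa_j\alpha_j$.
Since $\J_0=0$ and $H_1(\J)=0$, a cocycle is determined by $\alpha$. A given $\alpha$
extends to a cocycle exactly when it is closed in $\LL$ and all $\Pi_iD\alpha$ vanish. The
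coefficient of $\theta_i^2$ in the cocycle equation is then
\[
z_if^iy_i=\sum_jf^j\omega^i_j\alpha_j.
\]
Multiplication by $z_i$ raises the top weight by exactly one, and $\omega^i_j$ has weight
at most one. So the extension lies in $Z$ whenever $\alpha\in F_0$.

Thus $Z$ is the space of cocycles of degree one in $F_0$, with $p+1$ odd factors, that
are killed by the connecting map. By \eqref{conn} and Proposition \ref{prp-L} ii), its
intersection with $\mathcal Z$ is isomorphic to
\[
\bigoplus_i\kappa_i\bo_i\,C^\infty(\ell_i)\otimes\wedge^{p-1}W_i,
\]
which is zero for $p=0$. By Proposition \ref{prp-L} iii) this intersection maps onto
$BH^p_1$, with kernel $D(1+hA)^{-1}\wedge^pW'$. Finally, $D$ is injective on $\T^p_0$ for
$p\ge1$ by \eqref{cone}.
\end{prfn}

The remaining group $BH^p_0$ is a subspace of $H^p_0(\E,d_1)$, so its dimension is at most
$\binom{N+1}{p+1}$. It plays no role in the deformation problem.

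\section{Classification of bi-Jacobi structures}

\subsection{Central invariants}

A deformation of $(P_1,P_2)$ is a compatible pair $\tP=(\tP_1,\tP_2)$ of Jacobi structures
with $\tP_a-P_a\in\E^2_{\ge2}$. Two deformations are equivalent if they are related by
$e^{\ad_Y}$ for some $Y\in\E^1_{>0}$.

Modulo $\I+\p\T$ we have $\zeta\theta_j^m=0$ for $m\ge1$. In this quotient any
$Q\in\E^2_{>0}$ can therefore be written uniquely as
$\frac12\sum_mQ^{ij}_m(u)\theta_i\theta_j^m$, summed over $i,j$, with
$Q_m^{ji}=(-1)^{m+1}Q_m^{ij}$. We call the matrix series $Q(k)=\sum_mQ_mk^m$ the symbol of
$Q$.

\begin{dfn}
Let $\sum_mA_mk^m$ and $\sum_mB_mk^m$ be the symbols of $\tP_1$ and $\tP_2$. The central
invariants of $\tP$ are
\begin{equation}\label{ci}
c_i=\frac1{3(f^i)^2}\Bigl(B^{ii}_3-u^iA^{ii}_3
+\sum_{j\ne i}\frac{(B_2^{ji}-u^iA_2^{ji})^2}{f^j(u^j-u^i)}\Bigr).
\end{equation}
\end{dfn}
This is the formula of \cite{DLZ1}. The following argument with symbols is that of
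\cite{DLZ2}; compare also \cite{LZ,LSV}.

\begin{lem}\label{lem-inv}
The $c_i$ are invariant under equivalence and under reciprocal transformations of the
first kind.
\end{lem}
\begin{prf}
An element $Y\in\E^1_{>0}$ has a density $a=Y^j\theta_j+y\zeta$ with $Y^j,y\in\I$. By
\eqref{Da}, the derivation $\D_a$ maps $\A$ into $\I$ and commutes with $\p$ modulo $\I$.
Moreover $\D_a\theta_i\equiv\sum_{s\ge1}S^j_{i,s}(u)\theta_j^s$ for some functions
$S^j_{i,s}$. So $e^{\ad_Y}$ replaces a symbol $Q(k)$ by $e^{S(-k)^T}Q(k)e^{S(k)}$, where
$S(k)=\sum_{s\ge1}S_sk^s$. It therefore preserves the formal roots $\la_i(k)$ of
$\det(\tP_2(k)-\la\tP_1(k))=0$. Since $A_2$ and $B_2$ are skew-symmetric, second order
perturbation theory gives $\la_i(k)=u^i+3f^ic_ik^2+O(k^3)$.

A reciprocal transformation of the first kind divides a density by $\rho$ and replaces
$\p$, $\theta_i$, $\zeta$ by $\rho\p$, $\rho\theta_i-\p_i\rho\,\zeta$, $\rho\zeta$
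\cite[Theorem 2.6.3]{LZ}. It multiplies $Q_m$ by $\rho^{m+1}$, which leaves \eqref{ci}
unchanged.
\end{prf}

\begin{lem}\label{lem-ci}
On a box, the map $Q\mapsto\bigl(Q^{ii}_3/3(f^i)^2\bigr)_{i=1}^n$ induces an isomorphism of
$BH^2_3$ onto the space of tuples of smooth functions $(c_1(u^1),\dots,c_n(u^n))$.
\end{lem}
\begin{prf}
Fix $i$ and write $\theta^s=\theta^s_i$. Let
\[
r_i:\B[\la]\to C^\infty(M)\otimes\wedge^*(\theta,\theta^1,\theta^2,\dots)
\]
be the homomorphism that puts $\la=u^i$ and kills $\I$, $\zeta$, $\xi$ and all $\theta_j^s$
with $j\ne i$. Its kernel is stable under $\p$, and also under $D$ by Lemmas \ref{lem-D}
and \ref{lem-div}. On the image both derivations are linear over $C^\infty(M)$, and
$D\theta=\frac12f^i\theta\theta^1$. (This is the Gelfand--Fuks complex of formal vector
fields on the line.) There we compute
\[
D(\theta\theta^2)=0,\qquad D(\theta\theta^3)=-\tfrac12f^i\,\p(\theta\theta^1\theta^2).
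\]
By the first identity, $r_i$ kills the coboundaries in $\B^3_3[\la]$.

Let $Q\in\E^2_3$ be killed by $d_1$ and $d_2$. Choose a density $b$ of $Q$ with
$r_ib=\frac12Q^{ii}_3\theta\theta^3$. The corresponding cocycle is $a+\xi b$, where
$\p a=-(\D-X)b$. The second identity gives
\begin{equation}\label{r1}
r_i(a+\xi b)=\tfrac14f^iQ^{ii}_3\,\theta\theta^1\theta^2.
\end{equation}

On the other hand $D\kappa_i$ is a cocycle of $\J$, so
$\Pi_iD\kappa_i=f^i\bo_i\theta_i^2$ belongs to $\HH_i$. By Proposition \ref{prp-J}, the
classes in $H^3_3(\B[\la])\cong H^3_3(\J)$ correspond bijectively to tuples
$(\phi_i(u^i))$. Such a class is represented by a cocycle $v\in\J$ with
\[
\Pi_iv=\phi_i\,\kappa_if^i\bo_i\theta_i^2+\sum_j\kappa_jL_j\eta_i,\qquad
\eta_i\in C^\infty(M)\otimes W\theta_i^2.
\]
By \eqref{res}, $L_i\eta_i$ has no term $\theta_i\theta_i^2$. Hence
$r_iv=r_i\Pi_iv=-\frac12\phi_i(f^i)^3\theta\theta^1\theta^2$. Comparison with \eqref{r1}
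gives $Q^{ii}_3/3(f^i)^2=-\frac23\phi_i(u^i)$.
\end{prf}

\subsection{Deformations on a box}

We call a deformation \emph{odd} if all its homogeneous terms have odd degree.

\begin{thm}\label{thm-def}
Let $(P_1,P_2)$ be any semisimple bi-Jacobi structure of hydrodynamic type on a box.
\begin{itemize}
\item[i)] The central invariant $c_i$ of a deformation depends only on $u^i$.
\item[ii)] Two deformations are equivalent if and only if their central invariants
coincide. If both are odd, the vector $Y$ can be taken with terms of even degree only.
\item[iii)] Any smooth functions $c_1(u^1),\dots,c_n(u^n)$ are the central invariants of an
odd deformation.
\end{itemize}
\end{thm}
\begin{prf}
With Theorem \ref{thm-coh} at hand we can argue as in \cite{LZ2,CPS}. By
Lemma \ref{lem-one} the higher terms of $\tP_1$ can be removed one at a time. So we may
assume that $\tP=(P_1,P_2+Q)$. Write $Q_{(d)}$ for the term of $Q$ of degree $d$.

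Suppose that two such deformations agree below degree $d$. Then $Q'_{(d)}-Q_{(d)}$ is
killed by $d_1$ and $d_2$. If it equals $d_2d_1F$, then $e^{\ad_Y}$ with $Y=d_1F$ fixes
$P_1$ and makes the deformations agree in degree $d$ as well.

Since $BH^2_2=0$, comparison with the trivial deformation lets us assume $Q_{(2)}=0$. Then
$Q_{(3)}$ defines a class in $BH^2_3$, and $c_i=Q^{ii}_3/3(f^i)^2$. Lemmas \ref{lem-inv}
and \ref{lem-ci} give i). They also show that two deformations with the same invariants
can be made to agree in degree three. Since $BH^2_d=0$ for $d\ge4$, they can then be made
to agree in all degrees. For odd deformations every vector used has even degree. This
proves ii).

For iii), choose $Q_{(3)}$ by Lemma \ref{lem-ci}. Let $d\ge5$ be odd, and suppose that
$Q=Q_{(3)}+Q_{(5)}+\dots+Q_{(d-2)}$ satisfies $d_1Q=0$ and that
$\frac12[P_2+Q,P_2+Q]$ has no terms of degree below $d+1$. By the Jacobi identity its term
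of degree $d+1$ is killed by $d_1$ and $d_2$. Since $BH^3_{d+1}=0$, this term equals
$d_1d_2Y$ for some $Y$, and adding $Q_{(d)}=d_1Y$ cancels it. The bracket has only terms
of even degree, so the induction continues.
\end{prf}

\begin{prp}\label{prp-sym}
Let $\tP$ be a deformation on a box. The vectors $Y\in\E^1_{>0}$ with
$[Y,\tP_1]=[Y,\tP_2]=0$ commute with each other. Taking the term of degree one maps them
isomorphically onto $BH^1_1$.
\end{prp}
\begin{prf}
The lowest term of such a vector lies in $BH^1_d$, which vanishes for $d\ge2$. This gives
injectivity, and also commutativity, since a commutator has no term of degree one.

Equivalences do not change the term of degree one, so for surjectivity we may take
$\tP=(P_1,P_2+Q_{(3)}+\cdots)$. Start with $Y\in BH^1_1$. The lowest term of $[\tP_2,Y]$ has
degree at least four and is killed by $d_1$ and $d_2$. So it equals $d_1d_2F$, and
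replacing $Y$ by $Y+d_1F$ removes it. Repeating this step gives the required vector.
\end{prf}

By Theorem \ref{thm-coh} iii), every deformation therefore has a commuting family of
symmetries that depends on $n$ functions of one variable.

\subsection{Deformations on an arbitrary manifold}

Now let $(P_1,P_2)$ be semisimple on an arbitrary manifold $M$. The ordered roots define a
local diffeomorphism $M\to\R^n$, so $\T$ and $\E$ are defined as before over every open
set. Let $\OO_i$ be the sheaf of functions that locally depend only on $u^i$. Let $\K$ be
the sheaf of vectors $Y\in\E^1_1$ with $d_1Y=d_2Y=0$.

\begin{thm}\label{thm-glob}
The equivalence classes of deformations of $(P_1,P_2)$ over $M$ are in natural bijection
with
\[
\Bigl(\bigoplus_{i=1}^nH^0(M,\OO_i)\Bigr)\times H^1(M,\K).
\]
The first component is given by the central invariants.
\end{thm}
\begin{prf}
For $p\ge1$ the sequence $0\to\T^p_{d-1}\to\T^p_d\to\E^p_d\to0$ is exact over every open
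set, and its first two terms admit partitions of unity. So $\E^p_d$ is a sheaf, and its
\v Cech $1$-cocycles split on every open cover.

Let $\G$ be the sheaf $\E^1_{>0}$ with the Baker--Campbell--Hausdorff product, acting by
$e^{\ad}$. Let $\G^{ev}$ be the subgroup formed by the terms of even degree. Every cocycle
$g_{\alpha\beta}$ with values in either group splits there as $g_\alpha^{-1}g_\beta$.
Indeed, its lowest terms form an additive cocycle, and splitting that cocycle raises the
lowest degree.

Since $\ad_Y$ raises degrees, $e^{\ad_Y}$ fixes a deformation if and only if $\ad_Y$ kills
it. By Proposition \ref{prp-sym}, the term of degree one identifies the stabilizer of any
deformation with $\K$. In particular the stabilizer meets $\G^{ev}$ trivially. Together
with Theorem \ref{thm-def} ii), this shows that two odd deformations with the same central
invariants are related by a unique section of $\G^{ev}$. By uniqueness this holds over any
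open set.

The central invariants of a deformation are sections of the $\OO_i$ by
Theorem \ref{thm-def} i). Conversely, given such sections $c=(c_i)$, cover $M$ by boxes and
choose odd deformations $\tP_\alpha$ on them with these invariants. The sections of
$\G^{ev}$ defined by $\tP_\alpha=g_{\alpha\beta}\tP_\beta$ form a cocycle. After splitting
it, the $g_\alpha\tP_\alpha$ glue to an odd deformation $\tP^c$ on $M$, unique up to
equivalence.

Any deformation with invariants $c$ has the form $g_\alpha\tP^c$ on the boxes of a cover.
The cocycle $g_\alpha^{-1}g_\beta$ takes values in the stabilizer $\K$ of $\tP^c$, and its
class depends only on the equivalence class of the deformation. If two deformations give
the same class, then after refining the cover and changing the $g'_\alpha$ by sections of
the stabilizer, the $g'_\alpha g_\alpha^{-1}$ glue to an equivalence. Every class occurs,
because every cocycle with values in $\K$ splits in $\G$.
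\end{prf}

\subsection{The leading terms}

Near a point $o$ we may assume that $P_1$ is local. By \eqref{FP}, the functions $\rho$ that
keep it local are determined by their $1$-jet at $o$. Now $V$ does not depend on $\la$, so
it is diagonal by Lemma \ref{lem-div}. In this subsection there is no implicit summation.
Put
\[
f^i=\e_iH_i^{-2},\quad\e_i=\pm1,\quad H_i>0,\qquad
\gamma_{ij}=\p_iH_j/H_i\ \ (i\ne j),\qquad w_i=H_iV^i_i.
\]
The equations for these functions belong to the class derived by Mokhov \cite{M2}. The
case $w_i=0$ was analysed by Ferapontov \cite{F2}.

\begin{thm}\label{thm-lead}
Fix the signs $\e_i$ and a point $o$ with distinct coordinates. The germs at $o$ of
semisimple bi-Jacobi structures of hydrodynamic type with $P_1$ local are freely
parametrized by the $n(n+1)$ germs
\[
H_i|_{\ell_i}>0,\qquad\gamma_{ji}|_{\ell_i}\ \ (j\ne i),\qquad w_i|_{\ell_i}.
\]
When the first $n^2$ germs are fixed, the tuples $(w_i|_{\ell_i})$ that give a localizable
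structure lie in a family depending on $n$ constants.
\end{thm}
\begin{prf}
For large negative $\la$, the metric of $P_\la$ has Lam\'e coefficients $H_i/\sqrt{z_i}$ and
rotation coefficients $\sqrt{z_i/z_j}\,\gamma_{ij}$. Its contravariant Christoffel symbols
are affine in $\la$ for any $H_i$. So the pair is bi-Jacobi exactly when \eqref{fer2} holds
for these $\la$. By Lam\'e's formulae for the curvature, this means that for distinct
$i,j,k$ and all $\la$
\begin{gather}
\p_jH_i=\gamma_{ji}H_j,\qquad\p_jw_i=\gamma_{ji}w_j,\qquad
\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\label{lame}\\
\begin{split}
G_{ij}:={}&\e_i(z_i\p_i+\tfrac12)\gamma_{ij}+\e_j(z_j\p_j+\tfrac12)\gamma_{ji}\\
&+\sum_{m\ne i,j}\e_mz_m\gamma_{mi}\gamma_{mj}+w_iH_j+w_jH_i=0.
\end{split}\label{gauss}
\end{gather}
Since $u^i\ne u^j$, the two coefficients of \eqref{gauss} in $\la$ can be solved for
$\p_i\gamma_{ij}$ and $\p_j\gamma_{ji}$. The system then prescribes every first derivative
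of $H_i,w_i,\gamma_{ji}$ except the one in $u^i$.

Darboux's theorem \cite[Section 4]{BJK} states the following for such a system. If the
conditions of equality of mixed derivatives involve only prescribed derivatives and hold
by virtue of the system, then there is a unique local $C^2$ solution with given values of
each unknown on the line of its free variable. For two equations from \eqref{lame} these
conditions are immediate. The remaining ones follow from the identity
\[
\p_kG_{ij}=\gamma_{kj}G_{ik}+\gamma_{ki}G_{jk},\qquad k\ne i,j,
\]
which is obtained by substituting \eqref{lame} into its left hand side.

The solution is smooth for smooth data. Indeed, if it is $C^r$, so are all the prescribed
derivatives. The $u^i$-derivatives of $H_i,w_i,\gamma_{ji}$ then satisfy linear ordinary
differential equations with $C^r$ coefficients along the rays from $\ell_i$ in the slices
$u^i=\mathrm{const}$, so they are $C^r$ as well. This proves the first assertion.

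Suppose that $\rho$ makes both structures local, and put $\psi_j=\p_j\rho/H_j$. By
\eqref{FP}, for $j\ne i$ and all $\la$ we have $\p_i\rho=H_i\psi_i$,
$\p_i\psi_j=\gamma_{ji}\psi_i$ and
\begin{equation}\label{loc}
\e_i(z_i\p_i+\tfrac12)\psi_i+\sum_{j\ne i}\e_jz_j\gamma_{ji}\psi_j+w_i\rho
=\frac{H_i}{2\rho}\sum_j\e_jz_j\psi_j^2.
\end{equation}
The coefficient of $\la$ in \eqref{loc} closes a system of ordinary differential equations
for $\rho,\psi_1,\dots,\psi_n$ along $\ell_i$. Its coefficients involve only $H_i$ and the
$\gamma_{ji}$. Normalize $\rho(o)=1$. The solution is then determined by the $n$ constants
$\psi_j(o)$, and \eqref{loc} at $\la=u^i$ determines $w_i|_{\ell_i}$.
\end{prf}

Theorems \ref{thm-def} and \ref{thm-lead} together describe all germs of bi-Jacobi
structures with a semisimple hydrodynamic leading term. For every $n$, the localizable
ones are subject to $n$ functional constraints.

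\section{Examples}

\subsection{A non-localizable pair of the KdV equation}

The KdV equation has the compatible Jacobi structures \cite[Section 4.1]{LZ} given by the
operators
\begin{align*}
\tP_1&=u\p+\tfrac12u_x-\tfrac14\p^3,\\
\tP_2&=\tP_1\p^{-1}\tP_1=u^2\p+uu_x-\tfrac14u_x\p^{-1}u_x+\cdots.
\end{align*}
On $u>0$ the canonical coordinate is $u$, and $H=u^{-1/2}$, $w=-\frac18u^{-1/2}$.
Equation \eqref{loc} at $\la=u$ forces $\rho=u^{1/4}$ up to a constant factor, so
$\psi=\frac14u^{-1/4}$. The coefficient of $\la$ requires $\psi'=H\psi^2/2\rho$, but these
two expressions have opposite signs. So the leading term is not localizable, and
\cite{LSV} does not apply to it.

The symbols are $k(u-k^2/4)$ and $k(u-k^2/4)^2$, which gives $c=-1/(12u)$. By
Theorem \ref{thm-def}, this function characterizes the pair among the deformations of its
leading term.

\subsection{A slit domain}

Let $n=2$ and
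\[
\textstyle P_1=\frac12\int\sum_i\theta_i\theta_i^1,\qquad
P_2=\frac12\int\sum_iu^i\theta_i\theta_i^1.
\]
By Lemma \ref{lem-one}, a section of $\K$ is locally $Y=d_1\int\phi(u)$. The symbol of
$d_2Y$ vanishes only if $\p_1\p_2\phi=0$, and in that case $Y$ is a sum of two scalar
bihamiltonian flows. Hence $\K$ consists of the vectors
$\int\sum_ia_i(u^i)u^{i,1}\theta_i$. Since $\sum_iu^{i,1}\theta_i\sim0$, we get
$\K=(\OO_1\oplus\OO_2)/\R$.

Let $M$ be a box around $(a,b)$ with the ray $\{u^1\ge a,\ u^2=b\}$ removed. It is
contractible, so $H^1(M,\K)$ contains $H^1(M,\OO_1)=C^\infty(M)/\p_2C^\infty(M)$. The
function $\bigl((u^1-a)^2+(u^2-b)^2\bigr)^{-1}$ is not of the form $\p_2\chi$ on $M$.
Otherwise, for small $\delta>0$, the difference $\chi(u^1,b+\delta)-\chi(u^1,b-\delta)$
would be unbounded as $u^1$ increases to $a$.

By Theorem \ref{thm-glob} there are nontrivial deformations on $M$ with $c_1=c_2=0$. So the
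box in Theorem \ref{thm-def} cannot be replaced by an arbitrary contractible domain.

\section{Conclusion}

We have solved the classification problem for bi-Jacobi structures posed in \cite{LZ} in
the semisimple case, with no assumption of localizability. The leading terms depend
locally on $n(n+1)$ functions of one variable, and their deformations on $n$ more. On a
box the bi-Jacobi and bihamiltonian cohomologies of positive degree are concentrated in
degrees one and three, and their size does not depend on the pencil.

Some questions remain. For the finite dimensional groups $BH^p_0$ we have only given a
bound. Our proofs require the roots of the characteristic equation to be real, distinct
and without critical points, and say nothing about other pencils. We have also not treated
weakly nonlocal operators with more general tails, or reciprocal transformations that
change the time variable.

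\end{document}
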